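\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Smoothing for periodic KdV without space-time estimates]
{Global Smoothing for Periodic KdV without Space-Time Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the smoothing theorem of Erdo\u{g}an and Tzirakis for
the KdV equation on the torus: for $H^s$ data, $s>-1/2$, the nonlinear and linear
evolutions differ by a continuous $H^{s_1}$-valued function of polynomial growth
whenever $s_1<\min(3s+1,s+1)$. Each high Fourier coefficient is replaced by a
corrected one, given by a Neumann series, whose time derivative is computed exactly
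from the Lax pair. The estimates then need only the Sobolev product rule and the
Cauchy--Schwarz inequality. The resulting bound has a smaller growth exponent and
holds at the endpoint value of $s_1$. The same proof applies to KdV with a smooth
time-dependent potential.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns real valued solutions of the Korteweg--de Vries (KdV) equation
on $\T=\R/2\pi\Z$,
\begin{equation}\label{kdv}
u_t+u_{xxx}+2uu_x=0,\qquad u(\cdot,0)=g\in H^s(\T),
\end{equation}
and of its perturbation by a real potential $\lambda(x,t)$,
\begin{equation}\label{pot}
u_t+u_{xxx}+(u^2+\lambda u)_x=0,\qquad u(\cdot,0)=g\in H^s(\T).
\end{equation}
Erdo\u{g}an and Tzirakis \cite{ET} discovered that, for both equations, subtracting
the linear evolution from the solution leaves a remainder that is smoother than the
data. Our purpose is to prove their theorems by an elementary argument in which every
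estimate is made at a fixed time. We use the following notion of solution.

\begin{defin}\label{def}
A function $u\in C(\R;H^s)$ is an $H^s$ solution of \eqref{kdv} or \eqref{pot} if,
for every $T>0$, it is the limit in $C([-T,T];H^s)$ of smooth real valued solutions.
\end{defin}

The solutions considered in \cite{ET}, which come from the well-posedness theory of
Bourgain \cite{Bou}, Kenig, Ponce and Vega \cite{KPV}, and Colliander, Keel,
Staffilani, Takaoka and Tao \cite{CKSTT}, are of this kind; see Section~\ref{sec:known}.

Earlier work on smoothing follows two routes. The proof in \cite{ET} starts with the
differentiation by parts of Babin, Ilyin and Titi \cite{BIT}. It then bounds the
nonresonant cubic term in $X^{s,b}$ spaces, using Bourgain's $L^6$ Strichartz estimate
and a case analysis of the multiplier, and it iterates the local $X^{s,1/2}$ theory
to reach large times. Also by normal forms, Oh \cite{Oh} showed that almost a full
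derivative is gained for $-1/2<s\le0$ once a resonant phase is removed. On the line,
infinite sequences of normal form reductions are used in \cite{CS} for smoothing and
in \cite{CCR} for well-posedness.

The second route is inverse spectral theory. Kappeler, Schaad and Topalov \cite{KST}
proved that, for integers $s\ge0$, the Birkhoff map differs from a weighted Fourier
transform by a map that gains one derivative. With the asymptotics of the KdV
frequencies, this gave them a sharper form of the theorem of \cite{ET} for integers
$s\geq1$. The frequencies at low regularity are studied in \cite{KMo}, and
\cite{GKT} proves smoothing for the Benjamin--Ono equation through Birkhoff coordinates.

\subsection{Main Results}
For $s>-1/2$ and an $H^s$ solution $u$ whose data have mean $c$, put
\[
\gamma=\min(2s+1,1),\qquad L=-\partial_x^3-2c\,\partial_x,\qquad
M(t)=1+\sup_{|r|\le|t|}\|u(r)\|_{H^s}.
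\]
Thus $s+\gamma=\min(3s+1,s+1)$.

\begin{theorem}\label{thm1}
Let $s>-1/2$ and let $u$ be the $H^s$ solution of \eqref{kdv}. Then
\begin{equation}\label{main}
\|u(t)-e^{tL}g\|_{H^{s+\gamma}}\le C_s(1+|t|)M(t)^4,\qquad t\in\R,
\end{equation}
and $u(t)-e^{tL}g\in C^0_tH^{s_1}_x$ for every $s_1<\min(3s+1,s+1)$. In particular,
a growth bound $\|u(t)\|_{H^s}\le C(\|g\|_{H^s})(1+|t|)^{\alpha}$, $\alpha\ge0$, implies
\[
\|u(t)-e^{tL}g\|_{H^{s_1}}\le C(s,\|g\|_{H^s})(1+|t|)^{1+4\alpha}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that $\lambda\in C^\infty(\T\times\R)$ has mean zero in $x$ and that each of
its derivatives is bounded. Let $s>-1/2$ and let $u$ be an $H^s$ solution of
\eqref{pot}. Then the conclusions of Theorem~\ref{thm1} hold, with constants that
also depend on $\lambda$.
\end{theorem}

{\bf Remark 1.} These statements contain the two main theorems of \cite{ET}. There
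the bound is proved for $s_1<s+\gamma$, with the exponent $1+6\alpha$ for \eqref{kdv},
and with the ninth power of the growth bound in place of the fourth for \eqref{pot},
$s\ge0$. In the first arXiv version of \cite{ET} the transport term in $L$ is printed
as $+c\,\partial_x$. For the equations as normalized above it should read
$-2c\,\partial_x$; see \eqref{change}.

{\bf Remark 2.} For \eqref{kdv}, $M(t)$ is known to be bounded; see \cite{KVZ} for
$s<1$ and \cite{KST} for $s\ge0$. So \eqref{main} gives at most linear growth for every
$s>-1/2$. These bounds play no part in our proof.

\vspace{2mm}

Here is the idea. After a change of variables the unknown $q$ has mean zero. For each
large $n$ we define a corrected Fourier coefficient
\[
z_n=q_n+\sum_{j\ne0,n}\frac{q_{n-j}\,q_j}{j(n-j)}+\cdots
\]
by a Neumann series. The quadratic term is the one produced by differentiation by
parts. The higher terms remove the nonresonant cubic interactions as well, and these
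are the only reason for the space-time norms in \cite{ET}. What remains is the exact
equation \eqref{ode}. Each of its two nonlinear terms is an $H^s$ sequence multiplied
by a factor of size $O(n^{-\gamma})$.

The construction of $z_n$ is not new. It is the Lyapunov--Schmidt reduction for Hill's
operator, used to estimate spectral gaps by Kappeler and Mityagin \cite{KMi}, Djakov and
Mityagin \cite{DM}, and P\"oschel \cite{Po}, with the spectral parameter frozen at
$n^2/4$. The $z_n$ are a variant of P\"oschel's adapted Fourier coefficients, and
estimates like our bound for $z_n-q_n$ appear in those works. Comparing $q_n$ with a
nonlinear coordinate that simply rotates is the strategy of \cite{KST}, and
differentiating a perturbation series along the flow is in the spirit of \cite{KVZ}.
Our contribution is the equation \eqref{ode} and its use in place of both the
space-time estimates and the Birkhoff map. We need no spectral theory. Unlike
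\cite{ET}, we do use Lax's commutator identity \cite{Lax}, so the method is tied to
the KdV dispersion. It still covers the nonintegrable equation \eqref{pot}, which
becomes KdV with a smooth force after completing the square.

\subsection{Notation}
We identify a periodic distribution $h$ with its sequence of Fourier coefficients
$h_j=\frac1{2\pi}\int_0^{2\pi}h\,e^{-ijx}dx$, so that products correspond to
convolutions. With $\langle j\rangle=\max(1,|j|)$, the $H^r$ norm of a function or a
sequence is $\|h\|_r=\|\langle j\rangle^rh_j\|_{\ell^2}$. Sequences defined only for
large $n$ are extended by zero. Absolute values of sequences, and inequalities between
them, are taken entry by entry. Implicit constants in $\lesssim$ depend only on $s$
unless we say otherwise.

\section{Standard Facts}\label{sec:known}

The following theorem serves only to identify the usual solutions with those of
Definition~\ref{def}.

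\begin{theorem}[\cite{Bou,KPV,CKSTT}]
Smooth real data give global smooth solutions of \eqref{kdv}. For $s>-1/2$ and $T>0$,
the solution map extends to a continuous map from real $H^s$ data to $C([-T,T];H^s)$.
\end{theorem}

For \eqref{pot} and $s\ge0$, the same statement follows from Bourgain's method and
Gronwall's inequality for the $L^2$ norm; see \cite[Section 2]{ET}.

We use two inequalities. The first is the Sobolev product rule
\begin{equation}\label{prod}
\|a*b\|_r\le C_{r,\sigma}\|a\|_r\|b\|_\sigma,\qquad \sigma>\tfrac12,\quad |r|\le\sigma.
\end{equation}
The case $r=\sigma$ says that $H^\sigma$ is an algebra, the case $r=-\sigma$ is its
dual, and the others follow by interpolation. The second is
\begin{equation}\label{gap}
|j|\,|n-j|\ge n/2\qquad\text{for integers } n\ge1,\ j\ne0,n.
\end{equation}
It holds because both factors are at least $1$ and one of them is at least $n/2$.

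Finally we recall Lax's identity \cite{Lax}. For a smooth function $q$ and a
constant $\mu$, let
\[
D=-\partial_x^2+q-\mu,\qquad
P=-4\partial_x^3+3(q\partial_x+\partial_xq)=-4\partial_x^3+6q\partial_x+3q_x.
\]
Then $PD-DP$ is a multiplication operator:
\begin{equation}\label{lax}
[P,D]=-q_{xxx}+6qq_x.
\end{equation}
To check this, add $[6q\partial_x+3q_x,q]=6qq_x$ to
\begin{align*}
[-4\partial_x^3,q]&=-4q_{xxx}-12q_{xx}\partial_x-12q_x\partial_x^2,\\
[6q\partial_x+3q_x,-\partial_x^2]&=3q_{xxx}+12q_{xx}\partial_x+12q_x\partial_x^2.
\end{align*}

\section{Proofs of Theorem~\ref{thm1} and Theorem~\ref{thm2}}

We treat \eqref{pot}, since \eqref{kdv} is the case $\lambda=0$. Suppose first that $u$
is smooth. Its mean $c$ is conserved, and $(u+\lambda/2)^2=u^2+\lambda u+\lambda^2/4$.
Therefore
\begin{equation}\label{change}
q(x,t)=-\tfrac13\big(u+\tfrac12\lambda-c\big)(x+2ct,t)
\end{equation}
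is real, has mean zero, and solves
\begin{equation}\label{q}
q_t=-q_{xxx}+6qq_x+f,\qquad
f(x,t)=-\tfrac16(\lambda_t+\lambda_{xxx}+\lambda\lambda_x)(x+2ct,t).
\end{equation}
Fix a time interval $I=[-T,T]$ and a number $M\ge1$ such that $\|q(t)\|_s\le M$ on $I$.
The next proposition is proved in Section~\ref{sec:neumann} by summing a geometric series.

\begin{prop}\label{prop:m}
Let $N=(C_sM)^{3/\gamma}$ with $C_s\ge1$ sufficiently large. For each integer $n\ge N$
and each $t\in I$ there is a smooth periodic function $m=m^{(n)}$, of class $C^1$ in $t$
with values in $H^{s+2}$, such that $m$ and $y=qm$ satisfy
\begin{equation}\label{m}
m_0=1,\qquad m_n=0,\qquad m_j=\frac{y_j}{j(n-j)}\quad(j\ne0,n).
\end{equation}
Moreover, at each time there is a sequence $a$, independent of $n$, with
\begin{equation}\label{major}
|q|\le a,\qquad |y|\le a,\qquad \|a\|_s\le2M.
\end{equation}
\end{prop}

The corrected Fourier coefficient is $z_n=y_n=(qm^{(n)})_n$. Below, $m$, $y$, $A$ and $B$
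all depend on $n$.

\begin{prop}\label{prop:ode}
For $n\ge N$ we have
\begin{equation}\label{ode}
\partial_tz_n=in^3z_n+E_n,\qquad E_n=6i(Az_n-By_0)+(fm^2)_n,
\end{equation}
where
\[
A=\sum_{j\ne0,n}\frac{q_{-j}y_j}{j},\qquad B=\sum_{j\ne0,n}\frac{q_{n-j}y_j}{n-j}.
\]
\end{prop}

\begin{proof}
On functions of the form $e^{-inx/2}h$, with $h$ periodic, use the bilinear pairing
$(\phi,\psi)=\frac1{2\pi}\int_0^{2\pi}\phi\psi\,dx$. The integrand is periodic, so $D$ is
symmetric and $P$ is antisymmetric. Take $\mu=n^2/4$ and $\psi=e^{-inx/2}m$. By \eqref{m},
\[
D\psi=e^{-inx/2}\sum_j\big(y_j-j(n-j)m_j\big)e^{ijx}=y_0e^{-inx/2}+z_ne^{inx/2}.
\]
Hence, for every periodic $h$,
\begin{equation}\label{pair}
(e^{-inx/2}h,D\psi)=h_0z_n+h_ny_0.
\end{equation}
Since $m_0=1$ and $m_n=0$ at all times, the choices $h=m$ and $h=\partial_tm$ give
$(\psi,D\psi)=z_n$ and $(\partial_t\psi,D\psi)=0$. Differentiating the first of these
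relations, and using the second together with \eqref{q} and \eqref{lax}, we get
\begin{equation}\label{dz}
\partial_tz_n=(\psi,q_t\psi)=(\psi,[P,D]\psi)+(\psi,f\psi)=-2(P\psi,D\psi)+(fm^2)_n.
\end{equation}
Now $P\psi=e^{-inx/2}h$, where
\[
h_k=4i\big(k-\tfrac n2\big)^3m_k+3i\sum_j(k+j-n)\,q_{k-j}m_j.
\]
By \eqref{m} and $q_0=0$, we have $h_0=-\frac i2n^3-3iA$ and $h_n=3iB$. Inserting these
values in \eqref{pair} and \eqref{dz} proves \eqref{ode}.
\end{proof}

\begin{lemma}\label{lem}
At each time in $I$, the sequences $z_n-q_n$ and $E_n$, $n\ge N$, satisfy
\[
\|z_n-q_n\|_{s+1}\lesssim M^2,\qquad \|E_n\|_{s+\gamma}\lesssim M^4+M^2\|f\|_{s+1}.
\]
\end{lemma}

\begin{proof}
Let $b_j=a_j/\langle j\rangle$, so that $\|b\|_{s+1}\le2M$. By \eqref{m} and \eqref{major},
\[
|z_n-q_n|=\Big|\sum_{j\ne0,n}\frac{q_{n-j}y_j}{j(n-j)}\Big|\le(b*b)_n,\qquad
|B|\le(a*b)_n,\qquad |m_j|\le\delta_{j0}+b_j.
\]
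The sequences $a$ and $b$ do not depend on $n$, so \eqref{prod} with $\sigma=s+1$ gives
\[
\|z_n-q_n\|_{s+1}\lesssim M^2,\qquad \|a*b\|_s\lesssim M^2,\qquad
\|(fm^2)_n\|_{s+1}\lesssim M^2\|f\|_{s+1}.
\]
Since $|z_n|\le a_n$, it remains to prove that
\begin{equation}\label{small}
|y_0|\lesssim n^{-\gamma}M^2,\qquad |A|\lesssim n^{-\gamma}M^3.
\end{equation}
For $j\ne0,n$, \eqref{gap} gives $|j|^{2s+1}|n-j|\ge(|j|\,|n-j|)^\gamma\ge(n/2)^\gamma$.
So, by Cauchy--Schwarz, every $h\in H^s$ of mean zero satisfies
\begin{equation}\label{mean}
|(hm)_0|\le\sum_{j\ne0,n}\frac{|j|^s|h_{-j}|\;|j|^sa_j}{|j|^{2s+1}|n-j|}
\lesssim n^{-\gamma}M\|h\|_s.
\end{equation}
Taking $h=q$ bounds $y_0$. Next let $w$ be the primitive of $q$ with mean zero, so that
$q_{-j}/j=-iw_{-j}$. Adding and subtracting the term $j=n$ in $A$, we find
\[
A=-i(wy)_0-\frac{q_{-n}z_n}{n}=-i(wq\,m)_0-\frac{q_{-n}z_n}{n}.
\]
The function $h=wq=\frac12(w^2)_x$ has mean zero, and $\|h\|_s\lesssim M^2$ by \eqref{prod}.
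Thus \eqref{mean} bounds the first term by a multiple of $n^{-\gamma}M^3$. The second is at
most $a_{-n}a_n/n\le4M^2n^{-2s-1}\le4M^2n^{-\gamma}$. This proves \eqref{small}.
\end{proof}

We can now finish the proofs. For $n\ge N$ and $t\in I$, integrating \eqref{ode} gives
\[
q_n(t)-e^{in^3t}q_n(0)=(q_n-z_n)(t)-e^{in^3t}(q_n-z_n)(0)
+\int_0^te^{in^3(t-r)}E_n(r)\,dr.
\]
Lemma~\ref{lem} and Minkowski's inequality bound the $H^{s+\gamma}$ norm of the right side.
The frequencies $n\le-N$ contribute the same amount because $q$ is real. The frequencies
$|n|<N$ contribute at most $2N^\gamma M\lesssim M^4$. Altogether,
\begin{equation}\label{qbound}
\|q(t)-e^{-t\partial_x^3}q(0)\|_{s+\gamma}\lesssim(1+|t|)M^4+|t|M^2\sup_I\|f\|_{s+1}.
\end{equation}
By \eqref{change},
\[
u(t)-e^{tL}g=-3\big[q(t)-e^{-t\partial_x^3}q(0)\big](\cdot-2ct)
-\tfrac12\big(\lambda(t)-e^{tL}\lambda(0)\big).
\]
Every Sobolev norm of $\lambda$ and of $f$ is bounded uniformly in time. We may therefore take
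$T=|t|$ and $M\le C_{s,\lambda}M(t)$ in \eqref{qbound}. This proves \eqref{main} for smooth
solutions, with a constant that depends only on $s$ and $\lambda$.

For an $H^s$ solution, apply \eqref{main} to the smooth approximations of
Definition~\ref{def}. The quantity $M(t)$ and each Fourier coefficient of $u(t)-e^{tL}g$
pass to the limit, so \eqref{main} follows from Fatou's lemma. Finally, $u(t)-e^{tL}g$ is
continuous in $H^s$ and locally bounded in $H^{s+\gamma}$. By interpolation it is continuous
in $H^{s_1}$ for every $s_1<s+\gamma$. \qed

\section{Proof of Proposition~\ref{prop:m}}\label{sec:neumann}

If $m$ is defined from a sequence $y$ by \eqref{m}, the condition $y=qm$ becomes
\[
y=q+K_ny,\qquad (K_ny)_k=\sum_{j\ne0,n}\frac{q_{k-j}y_j}{j(n-j)}.
\]
We dominate all the operators $K_n$, $n\geq N$, by a single contraction. Let
$\varepsilon=\gamma/3$. By \eqref{gap}, for $n\ge N$ and $j\ne0,n$,
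\[
\frac1{|j|\,|n-j|}\le\frac1{|j|^{1-\varepsilon}\,(|j|\,|n-j|)^\varepsilon}
\le\omega_j:=(2/N)^\varepsilon\langle j\rangle^{\varepsilon-1}.
\]
Hence $|K_ny|\le K|y|$, where $Ky=|q|*(\omega y)$. Since $\varepsilon<\min(s+\frac12,1)$,
the exponent $\sigma=s+1-\varepsilon$ exceeds both $\frac12$ and $|s|$. So \eqref{prod} gives
\[
\|Ky\|_s\lesssim\|q\|_s\|\omega y\|_\sigma\lesssim MN^{-\varepsilon}\|y\|_s=C_s^{-1}\|y\|_s.
\]
Choose $C_s$ so that $K$, and with it every $K_n$, has norm at most $\frac12$ on $H^s$. Then
\[
y=\sum_{p\ge0}K_n^pq,\qquad a=\sum_{p\ge0}K^p|q|
\]
converge in $H^s$. The first series solves $y=q+K_ny$, and comparing the two series term by
term gives \eqref{major}.

For fixed $n$, the map $y\mapsto m$ in \eqref{m} is affine and continuous from $H^r$ to
$H^{r+2}$ for every $r$. Since $y=qm$ and $q$ is smooth, repeating this gain shows that $m$ is
smooth in $x$. The operator $K_n$ depends linearly and boundedly on $q\in H^s$. Thus
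$y=(1-K_n)^{-1}q$ is $C^1$ in $t$ with values in $H^s$, and $m$ is $C^1$ in $t$ with values
in $H^{s+2}$. \qed

\end{document}
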